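\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\I}{\mathscr{I}_n^*}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\X}{\mathscr{X}}
\newcommand{\R}{\mathscr{R}}

\begin{document}

\title{A Short Proof of the Presentation for the\\ Dual Symmetric Inverse Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Easdown, East and FitzGerald found a monoid presentation for the dual symmetric inverse monoid $\I$. We give a short, self-contained proof of their theorem by reading words in the generators as walks in a graph of monomials. The proof also shows that one family of $n-3$ defining relations may be replaced by its first two members.
\end{abstract}

\section{Introduction}

The bijections between quotients of a set form an inverse monoid, just as the bijections between its subsets do. This is the \emph{dual symmetric inverse monoid} of FitzGerald and Leech \cite{FL}, denoted $\I$ when the set has $n$ elements. FitzGerald \cite{F} gave a presentation of its factorizable part, Maltcev \cite{Mal} found generators for the whole monoid, and Kudryavtseva and Maltcev \cite{KMal} gave a presentation of a partial analogue. A presentation of $\I$ itself was obtained by Easdown, East and FitzGerald \cite{EEF}. Our purpose is to give a simpler proof of their result (Theorem~\ref{main} below).

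The proof in \cite{EEF}, the only one we know of, has two stages. First the presented monoid is shown to be inverse, by means of two general criteria, the presentation from \cite{F}, and a calculation in sixteen cases. Then comes an induction on $n$. Generators for a local submonoid are found in nine further cases, every defining relation of degree $n-1$ is derived for these generators, and the base case is settled by listing $25$ elements.

Here we let $\I$ act on colourings of $n$ points, and keep track only of how often each colour is used. A word in the generators then traces a walk in a graph. Three of the relations deform such walks, and an elementary argument shows that these deformations connect any two walks with the same ends. There is no induction on $n$, and the only result we quote is Moore's presentation of the symmetric group.

Several ingredients are familiar. The action on colourings is the action on a basis of tensor space that appears in \cite{KM2}. The use of conjugates of a single idempotent in Section~\ref{sect:idem} follows the approach of \cite{F,KM1}. Studying a semigroup presentation through walks in a graph or $2$-complex is an established method; see Stephen \cite{Ste} and Steinberg \cite{St}. The removal of peaks in Section~\ref{sect:walks} is a standard device, in the spirit of Newman \cite{N}.

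\subsection{Block bijections and colourings}\label{sect:col}

An element of $\I$, or \emph{block bijection}, is a partition of an upper row of vertices $1,\dots,n$ and a lower row $1',\dots,n'$ into blocks, each of which meets both rows. Its \emph{domain} is the partition induced on the upper row. To form $\theta\eta$, identify the lower row of $\theta$ with the upper row of $\eta$, merge overlapping blocks, and discard the middle row. Maps are written on the right, and $p\in\Sn$ is identified with the block bijection whose blocks are the sets $\{i,(ip)'\}$.

A \emph{colouring} is an $n$-tuple $f=(f_1,\dots,f_n)$ of symbols called \emph{colours}. We write $f\cdot\theta=g$ if every block of $\theta$ is monochromatic when each $i$ is coloured $f_i$ and each $i'$ is coloured $g_i$. Thus $f\cdot\theta$ is defined precisely when $f$ is constant on the blocks of the domain of $\theta$. It is then unique, and uses the same set of colours as $f$. Every merged block in a product meets the outer rows, so
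\[
f\cdot(\theta\eta)=(f\cdot\theta)\cdot\eta,
\]
each side being defined when the other is.

Giving distinct colours to the blocks of $\theta$ produces colourings $f$ and $g$ of the two rows, which we call a \emph{generic pair} for $\theta$. For such a pair, $f\cdot\eta=g$ holds if and only if every block of $\eta$ lies in a block of $\theta$. In particular, block bijections that act in the same way are equal.

\subsection{Presentations}

We write $\langle X\,|\,R\rangle$ for the quotient of the free monoid $X^*$ by the congruence generated by $R$, and use the same symbol for a word and the element it represents. A monoid $S$ \emph{has presentation} $\langle X\,|\,R\rangle$ \emph{via} a map $X\to S$ if this map induces an isomorphism $\langle X\,|\,R\rangle\to S$. Moore's theorem \cite{Moo} says that $\Sn$ has presentation
\[
\langle s_1,\dots,s_{n-1}\,|\,(s_is_j)^{m_{ij}}=1\ \ (i\le j)\rangle
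\]
via $s_i\mapsto(i\ \,i{+}1)$, where $m_{ij}$ is $1$, $3$ or $2$ according as $|i-j|$ is $0$, $1$ or larger.

\section{Walks in a Graph of Monomials}\label{sect:walks}

This section contains the combinatorial part of the proof. Let $C$ be a set of colours with $1\le|C|\le n$, regarded as commuting variables. Call a monomial in $C$ \emph{full} if every colour occurs in it. The graph $\Gamma_C$ has as vertices the full monomials of degree $n$. It has an edge joining $\mu a$ to $\mu b$ whenever $\mu$ is full of degree $n-1$ and $a,b\in C$ are distinct.

A \emph{walk} is a sequence $(\alpha_0,\dots,\alpha_r)$ of vertices in which consecutive terms are adjacent; it is \emph{trivial} if $r=0$. We take common factors outside, so that $\mu(a,b,c)$ means $(\mu a,\mu b,\mu c)$. A \emph{congruence} on walks is an equivalence that respects concatenation and relates only walks with the same initial vertex and the same terminal vertex.

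\begin{proposition}\label{walks}
The graph $\Gamma_C$ is connected. Let $\approx$ be a congruence on its walks such that
\begin{align}
\mu(a,b,a)&\approx\mu(a),\tag{W1}\\
\mu(a,b,c)&\approx\mu(a,c),\tag{W2}\\
\mu(a^2,ab,b^2,bc,c^2)&\approx\mu(a^2,ac,c^2)\tag{W3}
\end{align}
whenever the colours named are distinct and $\mu$ is full of the appropriate degree. Then any two walks with the same initial and terminal vertices are congruent.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=1.1]
\node (aa) at (0,2) {$a^2$};
\node (ab) at (-1,1) {$ab$};
\node (ac) at (1,1) {$ac$};
\node (bb) at (-2,0) {$b^2$};
\node (bc) at (0,0) {$bc$};
\node (cc) at (2,0) {$c^2$};
\draw (aa)--(ab) (ab)--(bb) (bb)--(bc) (bc)--(cc) (cc)--(ac) (ac)--(aa)
      (ab)--(ac) (ab)--(bc) (ac)--(bc);
\end{tikzpicture}
\caption{Part of $\Gamma_C$, with the factor $\mu$ omitted. Condition (W2) fills the three corner triangles, and (W3) fills the large one.}\label{fig}
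\end{figure}

\begin{proof}
By (W1), a walk followed by its reverse is congruent to a trivial walk, so we may cancel walks on either side. By (W2) we have $\mu(a^2,ab)\approx\mu(a^2,ac,ab)$ and $\mu(ab,b^2,bc)\approx\mu(ab,bc)$; see Fig.~\ref{fig}. So (W3) becomes
\[
\mu(a^2,ac,ab,bc,c^2)\approx\mu(a^2,ac,c^2).
\]
Cancelling the first step and appending $\mu(c^2,bc)$ gives
\begin{equation}
\mu(ac,ab,bc)\approx\mu(ac,c^2,bc).\tag{W4}
\end{equation}

Now fix a colour $c$, and define the \emph{height} of a vertex to be its total degree in the other colours. There is a unique lowest vertex $\omega$, in which each colour other than $c$ occurs once. Every other vertex $\alpha$ is divisible by $a^2$ for some $a\ne c$, and so has the lower neighbour $\alpha c/a$. Hence $\Gamma_C$ is connected.

Let $P$ be a walk from $\omega$ to $\omega$. A level step (one that preserves height) has the form $\mu(a,b)$ with $a,b\ne c$, and (W2) replaces it by $\mu(a,c,b)$. So $P$ is congruent to a walk without level steps. Among all such walks choose one whose sum of heights is least, and suppose it is not trivial. A highest term $\alpha$ then lies between two lower terms $\alpha c/b$ and $\alpha c/a$, with $a,b\neq c$. If $a=b$, then (W1) deletes $\alpha$ and the next term. If $a\ne b$, then $\alpha=\mu ab$ with $\mu$ full, and (W4) replaces $\alpha$ by the lower vertex $\mu c^2$. In either case the sum of heights drops and no level step is created, a contradiction. Thus $P\approx(\omega)$.

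Finally, let $P$ and $Q$ be walks from $\alpha$ to $\beta$. Choose walks $U$ from $\omega$ to $\alpha$ and $V$ from $\beta$ to $\omega$. Then $UPV\approx(\omega)\approx UQV$, and we cancel $U$ and $V$.
\end{proof}

\section{The Presentation of $\I$}

As in \cite{EEF}, let $n\ge3$ and $\X=\{x,s_1,\dots,s_{n-1}\}$, and define words
\begin{gather*}
\sigma=s_2s_3s_1s_2,\qquad l_2=xs_2s_1,\qquad y_3=x,\\
l_{i+1}=s_{i+1}l_is_{i+1}s_i\ \ (2\le i\le n-2),\qquad
y_{i+1}=l_iy_is_i\ \ (3\le i\le n-1).
\end{gather*}
Let $\R$ consist of the following relations, where (R5) is omitted if $n=3$:
\begin{align}
&(s_is_j)^{m_{ij}}=1 &&(1\le i\le j\le n-1)\tag{R1}\\
&x^3=x\tag{R2}\\
&xs_1=s_1x=x\tag{R3}\\
&xs_2x=xs_2xs_2=s_2xs_2x=xs_2x^2=x^2s_2x\tag{R4}\\
&x^2\sigma x^2\sigma=\sigma x^2\sigma x^2=xs_2s_3s_2x\tag{R5}\\
&y_is_iy_i=s_iy_is_i &&(3\le i\le n-1)\tag{R6}\\
&xs_i=s_ix &&(4\le i\le n-1).\tag{R7}
\end{align}
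Let $\R'$ be obtained from $\R$ by deleting the cases $i\ge5$ of (R6).

Define $\Phi:\X^*\to\I$ by sending $s_i$ to the transposition $(i\ \,i{+}1)$, and $x$ to the block bijection with blocks $\{1,2,3'\}$, $\{3,1',2'\}$ and $\{j,j'\}$ for $j\ge4$. We abbreviate $f\cdot(w\Phi)$ to $f\cdot w$. So $s_i$ exchanges entries $i$ and $i+1$ of a colouring, $\sigma$ acts as the permutation $(1\,3)(2\,4)$, and $x$ acts by the rule
\[
(a,a,b)\mapsto(b,b,a).
\]
Such a rule means that the action is defined exactly on the colourings that begin as shown (the colours need not be distinct), and that later entries are unchanged.

\begin{lemma}\label{hold}
The relations $\R$ hold in $\I$ via $\Phi$.
\end{lemma}

\begin{proof}
We compare actions on colourings. Relations (R1)--(R3) and (R7) are clear. Each word in (R4) acts by $(a,a,a)\mapsto(a,a,a)$, and each word in (R5) by $(a,a,b,b)\mapsto(a,a,b,b)$. For (R6), induction on $i$ gives the rules
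\begin{align*}
l_i&:(a,a,c_3,\dots,c_{i+1})\mapsto(a,c_3,\dots,c_{i+1},c_{i+1}),\\
y_i&:(a,\dots,a,b)\mapsto(b,\dots,b,a),
\end{align*}
the second involving $i$ entries. Both sides of (R6) therefore act on the first $i+1$ entries by $(a,\dots,a,b,c)\mapsto(c,\dots,c,b,a)$.
\end{proof}

Put $M=\langle\X\,|\,\R'\rangle$. By Lemma~\ref{hold} we may regard $\Phi$ as a homomorphism $M\to\I$, and we will show that it is bijective. By Moore's theorem, $\Phi$ maps the subgroup of $M$ generated by the $s_i$ isomorphically onto $\Sn$, and we identify the two. By (R7), $x$ commutes with every permutation that fixes $1$, $2$ and $3$.

\subsection{Idempotents}\label{sect:idem}

The idempotent $x^2$ commutes with $s_1$ by (R3), and with $s_i$ for $i\ge4$ by (R7). As noted in \cite{EEF}, it also commutes with $s_3$: the first case of (R6) is $xs_3x=s_3xs_3$, so
\[
x^2s_3=xs_3(s_3xs_3)=xs_3xs_3x=(s_3xs_3)s_3x=s_3x^2.
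\]
Thus $x^2$ commutes with the whole stabilizer of $\{1,2\}$ in $\Sn$. For $i\ne j$ we may therefore define an idempotent
\[
e_{ij}=e_{ji}=p^{-1}x^2p,\qquad\text{where $p\in\Sn$ and $\{1,2\}p=\{i,j\}$.}
\]
Its image under $\Phi$ has blocks $\{i,j,i',j'\}$ and $\{k,k'\}$ for $k\neq i,j$. We also put $e_{ii}=1$. Note that $p^{-1}e_{ij}p=e_{ip,jp}$ for all $p\in\Sn$, and that $e_{12}x=xe_{12}=x$.

\begin{lemma}\label{idem}
The $e_{ij}$ commute with one another. Moreover, for distinct $i,j,k$,
\begin{itemize}
\item[\rm(i)] $xe_{13}=e_{13}x=e_{12}e_{13}$,
\item[\rm(ii)] $e_{ij}\,(i\,j)=(i\,j)\,e_{ij}=e_{ij}$, and
\item[\rm(iii)] $e_{ij}e_{jk}=e_{ij}e_{ik}$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R4), $z=xs_2x$ is unchanged when multiplied on either side by $x$ or $s_2$. Since $e_{13}=s_2x^2s_2$, we get $xe_{13}=zxs_2=z$ and $e_{13}x=s_2xz=z$. Hence $e_{12}e_{13}=z=e_{13}e_{12}$, and (i) holds. Also $e_{34}=\sigma x^2\sigma$ commutes with $e_{12}$, by (R5). Conjugating these two commuting pairs gives the first assertion. Part (ii) comes from (R3) by conjugation. By (ii) and commutativity, $e_{ij}e_{jk}$ is equal to its conjugate by $(i\,j)$, which is $e_{ij}e_{ik}$.
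\end{proof}

Next we move idempotents past $x$. Define $\phi$ by $1\phi=2\phi=3$, $3\phi=1$, and $j\phi=j$ for $j\ge4$. If $f\cdot x=g$, then $g_i=f_{i\phi}$ for all $i$.

\begin{lemma}\label{slide}
We have $xe_{ij}=e_{i\phi,j\phi}\,x$ for all $i<j$.
\end{lemma}

\begin{proof}
For $j\ge3$, Lemma~\ref{idem}(iii) gives $xe_{2j}=xe_{12}e_{2j}=xe_{12}e_{1j}=xe_{1j}$, so we may assume that $i\ne2$. After conjugating by a permutation that fixes $1,2,3$, we need only treat $e_{12}$, $e_{13}$, $e_{34}$, $e_{14}$ and $e_{45}$. The first two have been dealt with above.

Let $\tau=s_2s_3s_2=(2\,4)$. The product $e_{12}e_{14}=e_{12}e_{24}$ absorbs $\tau$, and $e_{14}=\tau x^2\tau$, so $e_{12}e_{14}=e_{12}e_{14}\tau=x^2\tau x^2$. Using (R5), we obtain
\[
e_{14}x=e_{12}e_{14}x=x(x\tau x)=xe_{12}e_{34}=xe_{34}.
\]
Multiplying by $x$ on both sides gives $xe_{14}=e_{34}x$. Finally, $x=s_3xs_3xs_3$ by (R6). As $e_{45}$ is moved to the left through these five letters, the cases already proved turn it successively into $e_{35}$, $e_{15}$, $e_{15}$, $e_{35}$ and $e_{45}$.
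\end{proof}

For a colouring $f$, let $e_f$ be the product of all the $e_{ij}$ with $f_i=f_j$. Then $f\cdot e_f=f$, and $p^{-1}e_fp=e_{f\cdot p}$ for $p\in\Sn$. Let $E$ be the commutative monoid generated by the $e_{ij}$. Lemma~\ref{idem}(iii) gives $e_{ij}e_{jk}=e_{ij}e_{jk}e_{ik}$, so the pairs occurring in a product of $e_{ij}$'s may be closed under transitivity without changing the product. Hence every element of $E$ has the form $e_f$.

\begin{lemma}\label{ef}
Let $f$ be a colouring and $w$ a word over $\X$.
\begin{itemize}
\item[\rm(i)] If $p\in\Sn$ and $f\cdot p=f$, then $e_fp=e_f$.
\item[\rm(ii)] If $f\cdot w=g$, then $e_fwe_g=e_fw$.
\item[\rm(iii)] If the colour classes of $f$ are the blocks of the domain of $w\Phi$, then $e_fw=w$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Such a $p$ is a product of transpositions $(i\,j)$ with $f_i=f_j$, and Lemma~\ref{idem}(ii) applies.

(ii) By induction on length, it suffices to consider a single letter. For $s_i$ we have $s_ie_g=e_fs_i$. For $x$, Lemma~\ref{slide} shows that each factor $e_{ij}$ of $e_g$ passes through $x$ to become $e_{i\phi,j\phi}$, which $e_f$ absorbs because $f_{i\phi}=g_i=g_j=f_{j\phi}$.

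(iii) Write $w^*$ for the reverse of $w$. For each letter $t$ we have $t^3=t$ and, by Lemma~\ref{slide}, $tEt\subseteq E$. Hence $ww^*\in E$. Also $ww^*w=w$ by induction on length: if $w=tv$, then $t^2\in E$ commutes with $vv^*$, and so
\[
ww^*w=t(vv^*)t^2v=t^3vv^*v=tv.
\]
Write $ww^*=e_h$. Since $h\cdot e_h$ is defined, so is $h\cdot w$. Thus $h$ is constant on the colour classes of $f$, whence $e_fe_h=e_h$. Therefore $e_fw=e_fe_hw=e_hw=w$.
\end{proof}

\subsection{From words to walks}\label{sect:trace}

Fix a set $C$ as in Section~\ref{sect:walks}, and consider the colourings whose set of colours is $C$. The \emph{content} of such a colouring $f$ is the monomial $f_1\cdots f_n$, a vertex of $\Gamma_C$. Permutations preserve content. The letter $x$ fixes $(a,a,a,\dots)$, and if $a\ne b$ it changes the content of $(a,a,b,\dots)$ along an edge $(\mu a,\mu b)$. Every edge arises in this way, since $\mu a$ is divisible by $a^2b$.

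Suppose $f\cdot w$ is defined. Apply the letters of $w$ to $f$ one at a time, recording the initial content and each change of content. The result is a walk in $\Gamma_C$, which we call the \emph{trace} of $w$ from $f$. We will show that it determines $e_fw$, once $f$ and $f\cdot w$ are known.

For each vertex $\alpha$, choose a colouring $\bar\alpha$ of content $\alpha$, and put $e_\alpha=e_{\bar\alpha}$. For each $f$ of content $\alpha$, choose $p_f\in\Sn$ with $f\cdot p_f=\bar\alpha$. When $f\cdot w=g$, define
\[
[f,w]=p_f^{-1}e_f\,w\,p_g=e_\alpha\,p_f^{-1}w\,p_g\in M.
\]
Parts (ii) and (i) of Lemma~\ref{ef} give, respectively,
\begin{equation}
[f,vw]=[f,v]\,[f\cdot v,w]\qquad\text{and}\qquad[f,p]=e_\alpha\quad\text{for $p\in\Sn$.}\tag{A}
\end{equation}
In particular, $[f,w]=e_\alpha[f,w]=[f,w]e_\beta$, where $\beta$ is the content of $g$.

\begin{lemma}\label{value}
Each walk $P$ in $\Gamma_C$ may be assigned a value $\|P\|\in M$ in such a way that $\|PQ\|=\|P\|\,\|Q\|$, and $[f,w]$ is the value of the trace of $w$ from $f$.
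\end{lemma}

\begin{proof}
Give the trivial walk $(\alpha)$ the value $e_\alpha$. Give a step $(\mu a,\mu b)$ the value $[f,x]$, where $f=(a,a,b,\dots)$ has content $\mu a$. Any other choice of $f$ has the form $f\cdot p$ for a permutation $p$ fixing $1,2,3$, and then (A) gives
\[
[f\cdot p,x]=[f,px]=[f,xp]=[f,x].
\]
So this value is well defined. Give a longer walk the product of the values of its steps. Values are multiplicative, since the value of a step $(\alpha,\beta)$ lies in $e_\alpha Me_\beta$.

By (A), it remains to check the last assertion when $w$ is a single letter. The only case not yet covered is that in which $w=x$ and $f_1=f_2=f_3$. Here the trace is a trivial walk $(\alpha)$, and $e_fx=e_fe_{13}x=e_fe_{12}e_{13}=e_f$ by Lemma~\ref{idem}(i). Thus $[f,x]=e_\alpha$.
\end{proof}

\begin{proposition}\label{key}
If $f\cdot v$ and $f\cdot w$ are defined and equal, then $e_fv=e_fw$.
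\end{proposition}

\begin{proof}
Let $C$ be the set of colours of $f$. Write $P\approx Q$ if the walks $P$ and $Q$ have the same initial vertex, terminal vertex and value. This is a congruence by Lemma~\ref{value}. We verify (W1)--(W3) by comparing traces from suitable colourings $h$.

For (W1), take $h=(a,a,b,\dots)$ of content $\mu a$. The traces of $x^2$ and of the empty word are $\mu(a,b,a)$ and $\mu(a)$. They have the same value because $e_hx^2=e_h$.

For (W2), take $h=(a,a,b,c,\dots)$ of content $\mu a$. The traces of $xs_3x$ and $s_3xs_3$ are $\mu(a,b,c)$ and $\mu(a,c)$. They have the same value by (R6) with $i=3$.

For (W3), take $h=(a,a,a,b,c,\dots)$ of content $\mu a^2$. Expanding the definition gives $y_4=s_3x\sigma xs_3$, which acts on the first four entries by
\[
(a,a,a,b)\xrightarrow{\,s_3x\,}(b,b,a,a)\xrightarrow{\,\sigma xs_3\,}(b,b,b,a).
\]
So the traces of $y_4s_4y_4$ and $s_4y_4s_4$ are $\mu(a^2,ab,b^2,bc,c^2)$ and $\mu(a^2,ac,c^2)$. They have the same value by (R6) with $i=4$.

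In each case $h$ exists because $\mu$ is full. This also forces $n\ge4$ in (W2) and $n\ge5$ in (W3), so the relations used belong to $\R'$.

The traces of $v$ and $w$ from $f$ have the same ends, so they have the same value by Proposition~\ref{walks}. Thus $[f,v]=[f,w]$, and cancelling the units $p_f^{-1}$ and $p_{f\cdot v}$ gives $e_fv=e_fw$.
\end{proof}

\subsection{Conclusion}

The assertion about $\R$ in the following theorem is the main result of \cite{EEF}.

\begin{thm}\label{main}
For $n\ge3$, the monoid $\I$ has presentation $\langle\X\,|\,\R\rangle$ via $\Phi$. It also has presentation $\langle\X\,|\,\R'\rangle$ via $\Phi$.
\end{thm}

\begin{proof}
Since $\R'\subseteq\R$ and $\R$ holds in $\I$, it suffices to show that each $\theta\in\I$ has exactly one preimage in $M$. Let $f,g$ be a generic pair for $\theta$, with set of colours $C$.

Colourings with the same content differ by a permutation, and every edge of the connected graph $\Gamma_C$ is realized by $x$. So $f\cdot u=g$ for some word $u$. Put $\eta=(e_fu)\Phi$. Then $f\cdot\eta=g$, so each block of $\eta$ lies in a block of $\theta$. Because of the factor $e_f$, the upper vertices of any block of $\theta$ all lie in one block of $\eta$. As every block of $\eta$ meets the upper row, it follows that $\eta=\theta$.

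Now suppose that $v\Phi=w\Phi=\theta$. Then $f\cdot v=g=f\cdot w$, and Lemma~\ref{ef}(iii) and Proposition~\ref{key} give
\[
v=e_fv=e_fw=w.\qedhere
\]
\end{proof}

We note that the relations of $\R'$ other than (R1) and (R7) involve only $x,s_1,\dots,s_4$, and are the same for every $n\ge5$.

\end{document}
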